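\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{dsfont,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamondsuit$}

\newcommand\un{{\mathds 1}}
\newcommand\Corr{\operatorname{Corr}}
\newcommand\Mor{\operatorname{Mor}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathcal L}}

\begin{document}

\title[Duality via the regular representation]{Duality for nonergodic actions via the regular representation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Neshveyev's theorem that actions of a reduced compact quantum group $G$ on C$^*$-algebras with fixed point algebra $A$ are classified by weak unitary tensor functors from $\Rep G$ into the category of C$^*$-correspondences over $A$. By evaluating such a functor on the regular representation, we obtain the required C$^*$-algebra directly as an algebra of operators. No product, involution or norm has to be constructed, no representation is decomposed into irreducibles, and the unital and nonunital cases are treated together.
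\end{abstract}

\maketitle

\section*{Introduction}

Woronowicz's Tannaka--Krein duality~\cite{WorTK} recovers a compact quantum group $G$ from the category $\Rep G$ and its fiber functor. Other functors on $\Rep G$ correspond to actions of~$G$. This was established by Bichon, De Rijdt and Vaes~\cite{BDRV} for ergodic actions of full quantum multiplicity and by Pinzari and Roberts~\cite{PR} for all ergodic actions, which De Commer and Yamashita~\cite{DCY} also described by module categories. The general result is due to Neshveyev~\cite{Nes}: actions with an arbitrary, possibly nonunital, fixed point algebra $A$ are classified by weak unitary tensor functors $F\colon\Rep G\to\Corr A$. The purpose of this paper is to give a simpler proof of that theorem.

The proof in~\cite{Nes} starts from the vector space $\bigoplus_\alpha\bar H_\alpha\otimes F(U_\alpha)$, where $U_\alpha$ runs through the irreducible representations. A product is defined by decomposing tensor products, and an involution by solving the conjugate equations. One shows that the product is associative, that the involution is antimultiplicative and of order two, that the coaction respects both, and that the resulting conditional expectation is positive. A completion theorem \cite[Proposition~4.4]{DCY} then provides the C$^*$-algebra, and two more computations show that this construction is inverse to taking spectral functors. The later treatments known to us follow the same scheme, see \cite{NY} for module categories, \cite{SW} for free actions and \cite{VV} for finite quantum groupoids. In the related theory of C$^*$-algebra objects~\cite{JP,She} the involution is part of the data, and it is again produced from a module category by means of conjugates.

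We look instead for operators satisfying the relations encoded by $F$, and call a family of such operators a realization of $F$. A realization is easy to write down. A vector $X\in F(U)$ defines a creation operator $F(\C[G])\to F(H_U\otimes\C[G])$, and since the regular representation $\C[G]$ absorbs $U$, the target is a direct sum of $\dim H_U$ copies of the source. So $X$ is a column of bounded operators on one Hilbert module, and each of the required relations takes one line to check. Of all the algebraic verifications listed above, only one leaves a trace: we have to see that the closed span of these operators is self-adjoint. The action comes from the comultiplication of $C(G)$, and averaging over $G$ shows that its spectral functor is $F$. The last argument works for any faithful covariant realization. Applied in a direct sum of two algebras, it also proves that an action is determined by its spectral functor. The Woronowicz characters, quantum dimensions and orthogonality relations do not appear, nor do algebraic actions and their completions. We use no result of~\cite{Nes} or~\cite{DCY}.

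The ingredients have precedents. Evaluating a fiber functor on the regular comodule is how Ulbrich~\cite{Ulb} obtains Hopf--Galois objects, and the regular representation is also what connects Roberts' actions of group duals~\cite{Rob} with coactions, see~\cite{NaTa}. The naturality and multiplicativity of absorption were axiomatized by Pinzari and Roberts~\cite{PR0}. For duals of discrete groups our tools reduce to familiar ones from the theory of Fell bundles~\cite{Exel}: representations, Fell's absorption principle, and uniqueness via a faithful conditional expectation. Finally, the Hilbert module and the operators that we use appear, in other coordinates, in \cite[Section~4]{Nes}, where their properties are consequences of the algebraic construction. Our contribution is to establish these properties first and to derive the whole theorem from them.

Section~\ref{s1} contains the standard facts on actions that we need, with proofs. The theorem is stated and proved in Section~\ref{s2}. In Section~\ref{s3} we give two examples and compare our construction with the original one.

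\bigskip

\section{Invariant vectors}\label{s1}

Our notation is mostly that of~\cite{NTbook,Nes}. Tensor products of C$^*$-algebras are minimal, inner products are linear in the second variable, and associativity and unit isomorphisms for tensor products of vector spaces are suppressed. Throughout, $G$ is a reduced compact quantum group, so the Haar state $h$ is faithful on $C(G)$. In particular, $\Delta$ is injective.

An object of $\Rep G$ is a unitary $U\in B(H_U)\otimes C(G)$, with $H_U$ finite dimensional, such that $(\iota\otimes\Delta)(U)=U_{12}U_{13}$. The morphisms are the intertwiners, the tensor product is $U\times V=U_{13}V_{23}$, and $\un$ is the trivial representation on $\C$. We always write $\{\xi_i\}_i$ and $\{\zeta_k\}_k$ for orthonormal bases of $H_U$ and $H_V$, and $(u_{ij})$ and $(v_{kl})$ for the corresponding matrices of $U$ and $V$. In $H_{U\times V}$ we use the basis $\{\xi_i\otimes\zeta_k\}_{i,k}$.

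Besides the invariance of $h$, we need two basic facts, see \cite[Chapter~1]{NTbook}. First, the elements $u_{ij}$, for all $U$, span a Hopf $*$-algebra $\C[G]$ that is dense in $C(G)$. Second, every $U$ has a conjugate, which we use only in the following form: there exist $\bar U\in\Rep G$ and $R\in\Mor(\un,U\times\bar U)$ such that
\begin{equation}\label{econj}
R(1)=\sum_i\xi_i\otimes\xi_i',\quad\text{with linearly independent vectors}\ \ \xi_i'\in H_{\bar U}.
\end{equation}

\medskip

Let $D$ be a C$^*$-algebra. For $X=\sum_i\xi_i\otimes x_i\in H_U\otimes D$ we call the elements $x_i$ the coefficients of~$X$. The space $H_U\otimes D$ is a Hilbert $D$-module with inner product $X^*X'=\sum_ix_i^*x_i'$. Given also $T\in\Mor(U,V)$, $Y=\sum_k\zeta_k\otimes y_k\in H_V\otimes D$ and $Z=\sum_{i,k}\xi_i\otimes\zeta_k\otimes z_{ik}\in H_{U\times V}\otimes D$, we can form the vectors
\begin{equation}\label{eops}
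(T\otimes\iota)X,\qquad X_{13}Y_{23}=\sum_{i,k}\xi_i\otimes\zeta_k\otimes x_iy_k,\qquad X_{13}^*Z=\sum_{i,k}\zeta_k\otimes x_i^*z_{ik}.
\end{equation}
For $V=\un$ the last operation is the inner product. These three operations are preserved by $\iota\otimes\pi$ for any $*$-homomorphism $\pi$. They are also preserved by the maps
\begin{equation}\label{etwist}
H_U\otimes D\to H_U\otimes(C(G)\otimes D),\qquad X\mapsto U_{12}X_{13}=\sum_{i,j}\xi_i\otimes u_{ij}\otimes x_j.
\end{equation}
For the first operation this holds because $T$ is an intertwiner, for the second because $U\times V$ has matrix $(u_{ij}v_{kl})$, and for the third because $\sum_iu_{ij}^*u_{ij'}v_{kl}=\delta_{jj'}v_{kl}$.

\medskip

By an action of $G$ on a C$^*$-algebra $B$ we mean a continuous left action, that is, an injective $*$-homomorphism $\theta\colon B\to C(G)\otimes B$ with $(\Delta\otimes\iota)\theta=(\iota\otimes\theta)\theta$ for which $(C(G)\otimes1)\theta(B)$ spans a dense subspace of $C(G)\otimes B$. We then call $B$ a $G$-C$^*$-algebra. For example, $\Delta\otimes\iota$ is an action on $C(G)\otimes D$, and the direct sum of two $G$-C$^*$-algebras is again one. The space of invariant vectors in $H_U\otimes B$ is
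$$
(H_U\otimes B)^G=\{X\in H_U\otimes B\mid(\iota\otimes\theta)(X)=U_{12}X_{13}\}.
$$
In terms of coefficients, invariance reads $\theta(x_i)=\sum_ju_{ij}\otimes x_j$. For $U=\un$ we get the fixed point algebra $B^G$. Since both $\iota\otimes\theta$ and~\eqref{etwist} preserve the operations~\eqref{eops}, these operations take invariant vectors to invariant vectors.

The following lemma is well known; the density statement goes back to Podle\'s~\cite{Pod}.

\begin{lemma}\label{lbasic}
Let $(B,\theta)$ be a $G$-C$^*$-algebra.
\begin{itemize}
\item[(i)] There is a bounded projection $P_U$ of $H_U\otimes B$ onto $(H_U\otimes B)^G$ with the following property: for every linear map $T\colon H_V\to H_U$ there is $T^\natural\in\Mor(V,U)$ such that
$$
P_U((T\otimes\iota)Y)=(T^\natural\otimes\iota)Y\quad\text{for all}\ \ Y\in(H_V\otimes B)^G.
$$
\item[(ii)] The coefficients of invariant vectors span a dense subspace of $B$, and an approximate unit of $B^G$ is an approximate unit of $B$.
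\item[(iii)] An equivariant $*$-homomorphism from $B$ into a $G$-C$^*$-algebra is injective as soon as it is injective on $B^G$.
\end{itemize}
\end{lemma}

\bp (i) For $X\in H_U\otimes B$ put $Q=U_{12}^*(\iota\otimes\theta)(X)$ and $P_U(X)=(\iota\otimes h\otimes\iota)(Q)$. Applying $h$ to the second leg of the identity $(\iota\otimes\Delta\otimes\iota)(Q)=U_{13}^*(\iota\otimes\iota\otimes\theta)(Q)$, we see that $P_U(X)$ is invariant. If $X$ is invariant, then $Q=X_{13}$ and $P_U(X)=X$.

Similarly, put $Q'=U^*(T\otimes1)V$ and $T^\natural=(\iota\otimes h)(Q')$. From $(\iota\otimes\Delta)(Q')=U_{13}^*Q'_{12}V_{13}$ we get $T^\natural\otimes1=U^*(T^\natural\otimes1)V$, so $T^\natural$ is a morphism. If $X=(T\otimes\iota)Y$ with $Y$ invariant, then $Q=Q'_{12}Y_{13}$, whence $P_U(X)=(T^\natural\otimes\iota)Y$.

\smallskip

(ii) The coefficients of $P_U(\xi_i\otimes b)$ are $(h\otimes\iota)((u_{ij}^*\otimes1)\theta(b))$. They span a dense subspace of $B$, since the elements $(u_{ij}^*\otimes1)\theta(b)$ span a dense subspace of $C(G)\otimes B$. Let $\{e_s\}_s$ be an approximate unit of $B^G$. If $x$ is a coefficient of an invariant vector $X$, then $x^*x\le X^*X\in B^G$, so $xe_s\to x$. Hence $be_s\to b$ for all $b\in B$, and by taking adjoints also $e_sb\to b$.

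\smallskip

(iii) The map $h\otimes\iota$ is faithful, since $h$ is faithful and the maps $\iota\otimes\omega$, for states $\omega$ on $B$, separate the points of $C(G)\otimes B$. So $E=P_\un=(h\otimes\iota)\theta\colon B\to B^G$ is faithful. If an equivariant $*$-homomorphism kills $b\ne0$, then it also kills the nonzero element $E(b^*b)$ of $B^G$.
\ep

For a C$^*$-algebra $A$, let $\Corr A$ be the category of right Hilbert $A$-modules equipped with a nondegenerate left action of $A$ by adjointable operators. Its morphisms are the adjointable bimodule maps.

\begin{definition}[\cite{Nes}]
Let $B$ be a $G$-C$^*$-algebra and $A=B^G$. The spectral functor $F\colon\Rep G\to\Corr A$ of $B$ is given by $F(U)=(H_U\otimes B)^G$, with $\langle X,X'\rangle=X^*X'$, and by $F(T)=T\otimes\iota$. It is equipped with the maps
$$
F_2\colon F(U)\otimes_AF(V)\to F(U\times V),\qquad F_2(X\otimes Y)=X_{13}Y_{23}.
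$$
\end{definition}

The left action of $A$ on $F(U)$ is nondegenerate by Lemma~\ref{lbasic}(ii). The maps $F_2$ are natural and $A$-bilinear, and they are isometric because $(X_{13}Y_{23})^*(X'_{13}Y'_{23})=\langle Y,\langle X,X'\rangle Y'\rangle$.

\bigskip

\section{Realizations of weak tensor functors}\label{s2}

We recall \cite[Definition~2.1]{Nes}. The identities in (iv) and (v) below are the two commutative diagrams of that definition, evaluated on elementary tensors.

\begin{definition}\label{dweak}
Let $F\colon\Rep G\to\Corr A$ be a linear functor equipped with natural $A$-bilinear isometries $F_2\colon F(U)\otimes_AF(V)\to F(U\times V)$, not necessarily adjointable. For $X\in F(U)$ and any~$V$ define
$$
S_X\colon F(V)\to F(U\times V),\qquad S_XY=F_2(X\otimes Y).
$$
Then $F$ is called a weak unitary tensor functor if, for all $X\in F(U)$, $Y\in F(V)$, $Z\in F(U\times V)$, $a\in A$ and all morphisms $T$,
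\begin{itemize}
\item[(i)] $F(\un)=A$;
\item[(ii)] $F(T^*)=F(T)^*$;
\item[(iii)] $S_aX=aX$ and $S_Xa=Xa$;
\item[(iv)] $S_XS_Y=S_{S_XY}$ on $F(W)$ for every $W$;
\item[(v)] the maps $S_X$ are adjointable, and $S_X^*S_Z=S_{S_X^*Z}$ on $F(W)$ for every $W$.
\end{itemize}
\end{definition}

For such a functor we have
\begin{equation}\label{enat}
S_{F(T)X}=F(T\otimes\iota)S_X,\qquad S_XF(T)=F(\iota\otimes T)S_X,\qquad S_X^*F(\iota\otimes T)=F(T)S_X^*.
\end{equation}
The first two identities express naturality of $F_2$, and the third is the adjoint of the second for~$T^*$.

A spectral functor is a weak unitary tensor functor. Indeed, (i)--(iii) are clear, the map $Z\mapsto X_{13}^*Z$ is adjoint to $S_X$, and the identities in (iv) and (v) follow from associativity of the product in $B$.

A natural unitary monoidal isomorphism $\eta\colon F\to F'$ is a natural family of $A$-bilinear unitaries $\eta\colon F(U)\to F'(U)$ such that $\eta F_2=F'_2(\eta\otimes\eta)$, that is, $\eta S_X=S_{\eta X}\eta$. By unitarity we then also have $\eta S_X^*=S_{\eta X}^*\eta$. On $F(\un)=A$ the map $\eta$ is the identity, since it is surjective and $\eta(a)\eta(b)=\eta(ab)=a\eta(b)$.

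\begin{theorem}[Neshveyev]\label{tmain}
Let $G$ be a reduced compact quantum group and $A$ be a C$^*$-algebra. Consider the triples $(B,\theta,\psi)$ consisting of a C$^*$-algebra $B$, a continuous left action $\theta$ of $G$ on~$B$ and a $*$-isomorphism $\psi\colon A\to B^G$. Passing to the spectral functor defines a bijection from the isomorphism classes of such triples onto the classes of weak unitary tensor functors $\Rep G\to\Corr A$ modulo natural unitary monoidal isomorphism.
\end{theorem}

Here $\psi$ is used to identify $B^G$ with $A$, and an isomorphism of triples is an equivariant $*$-isomorphism that is the identity on $A$. The proof consists of four lemmas about the following notion.

\begin{definition}\label{dreal}
A \emph{realization} of a weak unitary tensor functor $F$ in a C$^*$-algebra $D$ is a family of linear maps
$$
\lambda\colon F(U)\to H_U\otimes D,\qquad\lambda(X)=\sum_i\xi_i\otimes\lambda_i(X),
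$$
such that, for all $X\in F(U)$, $Y\in F(V)$, $Z\in F(U\times V)$ and $T\in\Mor(U,V)$,
\begin{itemize}
\item[(a)] $\lambda(F(T)X)=(T\otimes\iota)\lambda(X)$;
\item[(b)] $\lambda(S_XY)=\lambda(X)_{13}\lambda(Y)_{23}$;
\item[(c)] $\lambda(S_X^*Z)=\lambda(X)_{13}^*\lambda(Z)$.
\end{itemize}
It is \emph{faithful} if $\lambda\colon A=F(\un)\to D$ is injective. It is \emph{covariant} if $D$ is a $G$-C$^*$-algebra and all the vectors $\lambda(X)$ are invariant. We denote by $B_\lambda\subset D$ the closed linear span of all the coefficients~$\lambda_i(X)$.
\end{definition}

By (b), we have $\lambda_i(aX)=\lambda(a)\lambda_i(X)$ and $\lambda_i(Xa)=\lambda_i(X)\lambda(a)$ for $a\in A$. The adjoint of $S_X\colon A\to F(U)$ is $\langle X,\cdot\rangle$, so (c) for $V=\un$ says that
\begin{equation}\label{einner}
\lambda(\langle X,X'\rangle)=\lambda(X)^*\lambda(X').
\end{equation}
In particular, $\lambda\colon A\to D$ is multiplicative and positive, hence a $*$-homomorphism. By~\eqref{einner}, all the maps $\lambda$ are therefore contractive, and they are isometric if the realization is faithful.

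\begin{lemma}\label{lalg}
For any realization $\lambda$, the space $B_\lambda$ is a C$^*$-subalgebra of $D$.
\end{lemma}

\bp It is a subalgebra by (b). Take $X\in F(U)$ and $a\in A$, and let $R$ be as in~\eqref{econj}. By (c) and~(a),
\begin{equation}\label{estar}
\lambda(S_X^*F(R)a)=\lambda(X)_{13}^*(R(1)\otimes\lambda(a))=\sum_i\xi_i'\otimes\lambda_i(X)^*\lambda(a).
\end{equation}
As the vectors $\xi'_i$ are linearly independent, $B_\lambda$ contains $\lambda_i(X)^*\lambda(a)=\lambda_i(a^*X)^*$. When $a$ runs through an approximate unit of $A$, we have $a^*X\to X$. Hence $\lambda_i(X)^*\in B_\lambda$.
\ep

\begin{lemma}\label{lspec}
Let $\lambda$ be a faithful covariant realization of $F$ in $(D,\theta)$. Then $\theta$ restricts to an action on $B_\lambda$ with fixed point algebra $\lambda(A)\cong A$, and $\lambda$ is a natural unitary monoidal isomorphism of $F$ onto the spectral functor of $B_\lambda$.
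\end{lemma}

\bp By covariance and unitarity of $U$,
$$
\theta(\lambda_i(X))=\sum_ju_{ij}\otimes\lambda_j(X)\quad\text{and}\quad 1\otimes\lambda_j(X)=\sum_i(u_{ij}^*\otimes1)\theta(\lambda_i(X)).
$$
The first formula shows that $\theta(B_\lambda)\subset C(G)\otimes B_\lambda$, and the second gives the density condition. So $B_\lambda$ is a $G$-C$^*$-algebra.

The vectors $(T\otimes\iota)\lambda(Y)$, for all $V$, all $Y\in F(V)$ and all linear maps $T\colon H_V\to H_U$, span a dense subspace of $H_U\otimes B_\lambda$. By Lemma~\ref{lbasic}(i) and (a),
$$
P_U((T\otimes\iota)\lambda(Y))=(T^\natural\otimes\iota)\lambda(Y)=\lambda(F(T^\natural)Y).
$$
Thus the isometry $\lambda\colon F(U)\to(H_U\otimes B_\lambda)^G$ has dense image, so it is surjective. For $U=\un$ this means that $B_\lambda^G=\lambda(A)$. The maps $\lambda$ are $A$-bilinear, unitary by~\eqref{einner}, natural by (a) and monoidal by (b).
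\ep

This lemma also implies that every $G$-C$^*$-algebra is universal for covariant realizations of its spectral functor. We use the standard device of constructing a homomorphism through its graph.

\begin{lemma}\label{luniv}
Let $F$ be the spectral functor of a $G$-C$^*$-algebra $B$, and $\lambda$ be a covariant realization of $F$ in $D$. Then there is an equivariant $*$-homomorphism $\pi\colon B\to D$ such that $(\iota\otimes\pi)(X)=\lambda(X)$ for all $U$ and $X\in F(U)$.
\end{lemma}

\bp The formula $\mu(X)=(X,\lambda(X))$ defines a faithful covariant realization of $F$ in $B\oplus D$. By Lemma~\ref{lspec}, $B_\mu$ is a $G$-C$^*$-algebra with fixed point algebra $\{(a,\lambda(a))\mid a\in B^G\}$. The coordinate projections $p\colon B_\mu\to B$ and $q\colon B_\mu\to D$ are equivariant $*$-homomorphisms. By parts (iii) and~(ii) of Lemma~\ref{lbasic}, $p$ is injective and has dense image, so it is an isomorphism. Put $\pi=qp^{-1}$.
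\ep

It remains to find one faithful realization of a given functor $F$. We want to apply $F$ to the regular representation, so we first extend $F$ to inductive limits.

Call a right $\C[G]$-comodule $(K,\delta)$ with an inner product unitary if $\delta(\xi)^*\delta(\zeta)=\langle\xi,\zeta\rangle1$ for all $\xi,\zeta\in K$. If $K$ is finite dimensional and $\delta(\xi_j)=\sum_i\xi_i\otimes u_{ij}$, this says that the invertible matrix~$(u_{ij})$ is unitary. In this way $\Rep G$ is the tensor category of finite dimensional unitary comodules. Subcomodules and tensor products of unitary comodules are unitary. By invariance of $h$, the comodule $(\C[G],\Delta)$ with $\langle f,g\rangle=h(f^*g)$ is unitary.

Like any comodule, a unitary comodule $K$ is the directed union of its finite dimensional subcomodules $L$. By Definition~\ref{dweak}(ii), $F$ takes the inclusions between them to maps preserving inner products. So the algebraic inductive limit
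$$
F(K)=\varinjlim_LF(L)
$$
is a pre-Hilbert $A$-module, the union of the modules $F(L)$. A comodule map $T\colon K\to K'$ restricts to morphisms $L\to TL$, and these induce a map $F(T)\colon F(K)\to F(K')$. This extends $F$ to a linear functor on unitary comodules.

If $T$ has an adjoint $T^*$ that is also a comodule map, then $F(T^*)$ is adjoint to $F(T)$. Indeed, take $Y\in F(L)$ and $Y'\in F(L')$. The compression $T_0\colon L\to L'$ of $T$ is the morphism $j^*T|_L$, where $j\colon L'\to L'+TL$ is the inclusion, and $T_0^*$ is the compression of $T^*$. So Definition~\ref{dweak}(ii) gives
$$
\langle F(T)Y,Y'\rangle=\langle F(T_0)Y,Y'\rangle=\langle Y,F(T_0^*)Y'\rangle=\langle Y,F(T^*)Y'\rangle.
$$

Finally, let $X\in F(U)$. Every finite dimensional subcomodule of $H_U\otimes K$ lies in one of the form $H_U\otimes L$. Hence, by~\eqref{enat}, the maps $S_X$ and $S_X^*$ pass to the limit and define mutually adjoint maps between $F(K)$ and $F(H_U\otimes K)$, of norm at most $\|X\|$. The identities~\eqref{enat} and those in Definition~\ref{dweak}(iv),(v) remain true for these maps, with an arbitrary comodule map $T$ in the last two identities of~\eqref{enat}, since on any given vector they involve only finite dimensional comodules.

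\begin{lemma}\label{lreg}
Every weak unitary tensor functor $F\colon\Rep G\to\Corr A$ has a faithful realization in the C$^*$-algebra $\LL(M)$ of adjointable operators on the completion $M$ of $F(\C[G])$.
\end{lemma}

\bp For $U\in\Rep G$ consider the maps $m^U_i\colon H_U\otimes\C[G]\to\C[G]$ and their adjoints, given by
$$
m^U_i(\xi_j\otimes f)=u_{ij}f,\qquad m^{U*}_i(f)=\sum_j\xi_j\otimes u_{ij}^*f.
$$
The $m^U_i$ are comodule maps, because $\Delta(u_{ij}f)=\sum_l(u_{il}\otimes u_{lj})\Delta(f)$. As $U$ is unitary, they are the components of an isomorphism $H_U\otimes\C[G]\to\bigoplus_i\C[G]$ whose inverse has components $m_i^{U*}$. So the latter are comodule maps as well. For a morphism $T\colon U\to V$ with matrix $(T_{ki})$, the definition immediately gives
\begin{equation}\label{eabs}
m^V_k(T\otimes\iota)=\sum_iT_{ki}m^U_i,\qquad m^{U\times V}_{ik}=m^U_i(\iota\otimes m^V_k),\qquad\sum_im_i^{U*}m_i^U=\iota.
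\end{equation}

For $X\in F(U)$ define operators on $F(\C[G])$ by
$$
\lambda_i(X)=F(m^U_i)S_X.
$$
By the last identity in~\eqref{eabs} the maps $F(m^U_i)$ are contractive, hence so are their adjoints. Therefore $\lambda_i(X)$ extends to an element of $\LL(M)$, with adjoint extending $S_X^*F(m_i^{U*})$. By linearity of $F$, the vector $\lambda(X)=\sum_i\xi_i\otimes\lambda_i(X)$ does not depend on the choice of the basis. Using~\eqref{enat}, \eqref{eabs} and Definition~\ref{dweak}(iv),(v), we get
\begin{align*}
\lambda_k(F(T)X)&=F(m^V_k(T\otimes\iota))S_X=\sum_iT_{ki}\lambda_i(X),\\
\lambda_i(X)\lambda_k(Y)&=F(m^U_i(\iota\otimes m^V_k))S_XS_Y=\lambda_{ik}(S_XY),\\
\sum_i\lambda_i(X)^*\lambda_{ik}(Z)&=S_X^*F(\iota\otimes m^V_k)S_Z=F(m^V_k)S_X^*S_Z=\lambda_k(S_X^*Z).
\end{align*}
These are conditions (a), (b) and (c). For $a\in A$, the operator $\lambda(a)=S_a$ acts on the submodule $F(\C1)\cong A$ of $M$ as left multiplication by $a$. So $\lambda$ is faithful.
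\ep

\bp[Proof of Theorem~\ref{tmain}]
An isomorphism $\pi$ of triples induces the isomorphism $\iota\otimes\pi$ of their spectral functors, so the map in the theorem is well defined.

To prove surjectivity, take a weak unitary tensor functor $F$ and its faithful realization $\lambda$ from Lemma~\ref{lreg}. Since the maps~\eqref{etwist} preserve the operations~\eqref{eops},
$$
\tilde\lambda(X)=U_{12}\lambda(X)_{13},\qquad X\in F(U),
$$
is a realization of $F$ in $C(G)\otimes\LL(M)$. It is faithful, as $\tilde\lambda(a)=1\otimes\lambda(a)$, and it is covariant for the action $\Delta\otimes\iota$, as $(\iota\otimes\Delta)(U)=U_{12}U_{13}$. By Lemma~\ref{lspec}, $F$ is isomorphic to the spectral functor of the triple $(B_{\tilde\lambda},\Delta\otimes\iota,\tilde\lambda|_A)$.

To prove injectivity, let $B$ and $B'$ be $G$-C$^*$-algebras with fixed point algebra $A$, and $\eta\colon F\to F'$ be a natural unitary monoidal isomorphism of their spectral functors. We have seen that $\eta$ intertwines the maps $F(T)$, $S_X$, $S_X^*$ with $F'(T)$, $S_{\eta X}$, $S_{\eta X}^*$. This says precisely that $\eta$ is a covariant realization of $F$ in $B'$. Likewise, $\eta^{-1}$ is a covariant realization of $F'$ in $B$. Lemma~\ref{luniv} gives equivariant $*$-homomorphisms $B\to B'$ and $B'\to B$ that are the identity on $A$. Their compositions fix the coefficients of all invariant vectors, so by Lemma~\ref{lbasic}(ii) they are inverse to each other.
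\ep

\bigskip

\section{Examples and remarks}\label{s3}

In the two simplest cases the realization of Lemma~\ref{lreg} is a familiar regular representation.

\begin{example}
Let $A=\C$ and $F(U)=H_U$ be the canonical fiber functor. Then $M=L^2(G)$ and $S_\xi f=\xi\otimes f$, so $\lambda_i(\xi_j)$ is the operator of multiplication by $u_{ij}$. Thus $B_\lambda$ is $C(G)$ in its GNS representation, and $B_{\tilde\lambda}=\Delta(C(G))$.\ee
\end{example}

\begin{example}
Let $C(G)=C^*_r(\Gamma)$ for a discrete group $\Gamma$. Every $s\in\Gamma$ is a one-dimensional representation of $G$, and $M=\bigoplus_{t\in\Gamma}F(t)$. For $X\in F(s)$ the operator $\lambda(X)$ sends $Y\in F(t)$ to $F_2(X\otimes Y)\in F(st)$, and $\tilde\lambda(X)=s\otimes\lambda(X)$. As explained in \cite[Section~4]{Nes}, the spaces $F(s)$ form a Fell bundle. Then $\lambda$ is its regular representation, and the passage from $\lambda$ to $\tilde\lambda$ is the one in Fell's absorption principle~\cite{Exel}.\ee
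\end{example}

We finish with two comments on the relation to~\cite{Nes}. Neither is needed for the proof.

\begin{remark}
Define comodule maps $t^U_i\colon H_U\to\C[G]$ by $t^U_i(\xi_j)=u_{ij}$. By the Peter--Weyl decomposition of $\C[G]$, the maps $\bar\xi_i\otimes X\mapsto F(t_i^{U_\alpha})X$ identify the space $\bigoplus_\alpha\bar H_\alpha\otimes F(U_\alpha)$ of~\cite{Nes} with $F(\C[G])$. Since $m^U_i(\iota\otimes t^V_k)=t^{U\times V}_{ik}$, we have
$$
\lambda_i(X)F(t^V_k)Y=F(t^{U\times V}_{ik})F_2(X\otimes Y),
$$
and decomposing $U\times V$ into irreducibles turns this into the product defined in~\cite{Nes}. For unital $A$ and the standard choice of $R$, the vector $S_X^*F(R)1$ in~\eqref{estar} is the vector $X^\bullet$ by which the involution is defined there. So the computation in Lemma~\ref{lalg} has its origin in~\cite{Nes}. The difference is that here it only has to exhibit the adjoint of a given operator as an element of $B_\lambda$, and the axioms of an involution need no proof.
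\end{remark}

\begin{remark}
The description of actions on unital C$^*$-algebras by $(\Rep G)$-module C$^*$-categories with a generating object is deduced in \cite[Section~3]{Nes} from the statement of Theorem~\ref{tmain}, without reference to its proof. The argument above can therefore replace the algebraic construction in that result as well.
\end{remark}

\bigskip

\end{document}
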